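\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage[labelfont=bf]{caption}
\usepackage{amsmath,amsfonts,amssymb,amsthm,booktabs,dsfont,hyperref,url}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\I}{{\mathbb I}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\uuu}{{\bf u}}
\newcommand{\www}{{\bf w}}
\newcommand{\xxx}{{\bf x}}
\newcommand{\UUU}{{\bf U}}
\newcommand{\XXX}{{\bf X}}

\begin{document}

\begin{frontmatter}

\title{Estimating directed dependence: strong consistency via counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of a random variable $Y$ on a random vector $\XXX$ can be summarized by the copula of $Y$ and a conditionally independent copy of $Y$ given $\XXX$.
Fuchs proved that a rank statistic built on the nearest neighbours of the predictors converges almost surely to this copula whenever the marginals are continuous.
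We give a self-contained proof of this theorem, in full generality, in about one page.
The estimator is compared with an ordinary average of i.i.d.\ random variables, and the difference is bounded by three counting arguments.
Beyond basic facts on conditioning, the only theorems quoted are the strong law of large numbers and Lusin's theorem.
In particular, the proof needs no concentration inequality, no Glivenko--Cantelli theorem and no perturbation of the nearest neighbour graph.
\end{abstract}

\begin{keyword}
Copulas \sep Directed dependence \sep Markov product \sep Nearest neighbours \sep Strong consistency.
\MSC[2020] Primary 62H20 \sep Secondary 62G20
\end{keyword}

\end{frontmatter}

\section{Introduction}

How well a response $Y$ can be predicted from a vector $\XXX=(X_1,\dots,X_d)$ is a question that symmetric measures of association do not answer.
A measure designed for it is the coefficient
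$$
  T(Y,\XXX)
  = \frac{\int_{\R} {\rm var}\big(P(Y\geq y\,|\,\XXX)\big)\;\mathrm{d}P^Y(y)}
         {\int_{\R} {\rm var}\big(\mathds{1}_{\{Y\geq y\}}\big)\;\mathrm{d}P^Y(y)}
$$
of Azadkia and Chatterjee \cite{ac2021}, which for $d=1$ goes back to \cite{dette2013,chatterjee2021}.
It can be estimated by pairing each observation with the one whose predictor is closest.
The same device serves to estimate the residual variance in regression (see, e.g., \cite{devroye2018}) and dependence coefficients on more general spaces (see, e.g., \cite{chen2026,deb2020,hormann2024}).

Fuchs \cite{fuchs2024} identified the distribution that these pairs estimate.
If $(\XXX,Y)$ has continuous marginals and copula $A$, let $\psi(A)$ be the copula of $(Y,Y')$, where $Y'$ is a conditionally independent copy of $Y$ given $\XXX$.
The main theorem of that paper \cite[Theorem 7]{fuchs2024} states that the empirical distribution function $D_n$ of the normalized response ranks of the pairs converges to $\psi(A)$ almost surely.
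No smoothness of the conditional distribution is assumed.
Since $T$ is Spearman's footrule of $\psi(A)$, and other measures of directed dependence are functionals of $\psi(A)$ as well (see \cite{fuchs2024,limbach2025}), one theorem provides consistent estimators for several coefficients.

The proof in \cite{fuchs2024}, the only one known to us, follows the plan of \cite{ac2021}.
It first finds the limit of the mean of a modified estimator, with the help of nearest neighbour lemmas imported from \cite{ac2021}.
It then applies McDiarmid's inequality \cite{mcdiarmid1989}, which requires following the changes in ranks, neighbours and tie-breaks when one observation is replaced.

In this paper we instead write $D_n$ as an i.i.d.\ average plus three error terms, and bound each of them by counting.
The closest earlier arguments treat other statistics, with a one-dimensional predictor.
Majumdar \cite[Lemma 4.4]{majumdar2026} conditions on predictors on the circle and handles the conditional mean by approximation and the strong law; our decomposition has the same structure.
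Kroll \cite{kroll2024} combines Lusin's theorem with a count of exceptional order statistics, and our third estimate is a nearest neighbour version of that count.
The use of Lusin's theorem in this subject comes from \cite{chatterjee2021,ac2021}.
We also use two classical ideas, both proved below: a point is the nearest neighbour of boundedly many others (see \cite{stone1977,bickel1983}), and a fourth moment bound gives almost sure convergence, as in Cantelli's proof of the strong law.

Section \ref{Sect.psi} expresses $\psi(A)$ as the expectation of a function of a single observation.
Section \ref{Sect.Estimation} states the consistency theorem, compares the proofs and records the consequences for plug-in estimators.
The Appendix contains the complete proof.

\bigskip
We fix $d\geq1$, put $\I:=[0,1]$, and print vectors in bold.
The Euclidean norm is $\|\cdot\|$, the cardinality of a finite set $J$ is $|J|$, and $\triangle$ is the symmetric difference.
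The bivariate comonotonicity and independence copulas are $M$ and $\Pi$.
For a $(d+1)$-dimensional copula $A$ and $(\UUU,V)\sim A$, the Markov kernel $K_A$ is a regular conditional distribution of $V$ given $\UUU$; see \cite{durante2016} for copulas and their kernels.

Lusin's theorem is used in the following form (see, e.g., \cite[Theorem 17.12]{kechris1995}):
if $\mu$ is a Borel probability measure on $\R^d$, $g:\R^d\to\R$ is Borel and $\varepsilon>0$, then there is a compact set $L$ with $\mu(\R^d\setminus L)\leq\varepsilon$ such that the restriction of $g$ to $L$ is continuous.

\section{The bivariate copula as a single expectation}\label{Sect.psi}

Let $X_1,\dots,X_d,Y$ have continuous distribution functions $F_1,\dots,F_d,G$ and copula $A$.
Write ${\bf F}(\xxx):=(F_1(x_1),\dots,F_d(x_d))$, $\UUU:={\bf F}(\XXX)$ and $V:=G(Y)$, so that $(\UUU,V)\sim A$.
The copula introduced in \cite{fuchs2024} is
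$$
  \psi(A)(s,t) := \int_{\I^d} K_A(\uuu,[0,s])\,K_A(\uuu,[0,t])\;\mathrm{d}P^{\UUU}(\uuu),
  \qquad (s,t)\in\I^2.
$$
For $t\in\I$ define the Borel function $g_t:\R^d\to\I$ by $g_t(\xxx):=K_A({\bf F}(\xxx),[0,t])$.
The quantile function of $F_i$ recovers $X_i$ from $U_i$ almost surely, so $\XXX$ and $\UUU$ generate the same $\sigma$-field up to null sets.
Hence $g_t(\XXX)=P(V\leq t\,|\,\XXX)$ almost surely, and
\begin{equation}\label{Eq.psi}
  \psi(A)(s,t) = E\big(g_s(\XXX)\,g_t(\XXX)\big) = E\big(\mathds{1}_{\{V\leq s\}}\,g_t(\XXX)\big).
\end{equation}

\begin{remark}
The interest of $\psi(A)$ lies in its detecting both extremes of directed dependence \cite[Theorem 1]{fuchs2024}.
This is not needed below, but it can be read off from two familiar identities.
With $V'$ a conditionally independent copy of $V$ given $\XXX$, we have $(V,V')\sim\psi(A)$ and
$$
  E\big((V-V')^2\big)=2\,E\big({\rm var}(V\,|\,\XXX)\big),
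  \qquad
  \psi(A)(s,t)-st={\rm cov}\big(g_s(\XXX),g_t(\XXX)\big).
$$
By the first, $\psi(A)=M$ exactly when $V$, and hence $Y$, is almost surely a function of $\XXX$.
By the second, $\psi(A)$ equals $\Pi$ (on the diagonal, or equivalently everywhere) exactly when every $g_t(\XXX)$ is almost surely constant, that is, when $Y$ and $\XXX$ are independent.
\end{remark}

\section{Estimation}\label{Sect.Estimation}

Let $(\XXX_1,Y_1),(\XXX_2,Y_2),\dots$ be independent copies of $(\XXX,Y)$, and put $V_k:=G(Y_k)$.
By continuity of the marginals we may discard a null set and assume that the $\XXX_k$ are pairwise distinct, and likewise the $Y_k$.
For $n\geq2$ and $k\leq n$, let $R_k:=|\{j\leq n: Y_j\leq Y_k\}|$, and let $N(k)$ be an index $j\in\{1,\dots,n\}\setminus\{k\}$ that minimizes $\|\XXX_k-\XXX_j\|$.
The dependence on $n$ is suppressed.

The minimizer need not be unique.
We only require that the map $N$ be a measurable function of $\XXX_1,\dots,\XXX_n$ and of a random element $\Theta_n$ that is independent of the sample.
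This includes the random tie-breaking of \cite{fuchs2024}, whether or not it is redone for every $n$.
The estimator of \cite{fuchs2024} is
$$
  D_n(s,t) := \frac1n\sum_{k=1}^n
  \mathds{1}_{[0,s]}\Big(\frac{R_k}{n+1}\Big)\,\mathds{1}_{[0,t]}\Big(\frac{R_{N(k)}}{n+1}\Big),
  \qquad (s,t)\in\I^2.
$$

\begin{theorem}\label{Thm.Main}
If $(\XXX,Y)$ has continuous marginals and copula $A$, then $D_n(s,t)\to\psi(A)(s,t)$ almost surely for every $(s,t)\in\I^2$.
Moreover, with probability one the convergence is uniform on $\I^2$.
\end{theorem}

\noindent
The first assertion is \cite[Theorem 7]{fuchs2024}, and the second is a routine consequence of it.

The proof changes the $k$th summand of $D_n(s,t)$ three times: normalized ranks become the variables $V_j$, the indicator at the neighbour becomes its conditional mean, and the neighbour becomes the point itself.
The summand is then $\mathds{1}_{\{V_k\leq s\}}\,g_t(\XXX_k)$, and \eqref{Eq.psi} and the strong law give the limit.

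\begin{remark}
The only geometry used is the triangle inequality and the compactness of the unit sphere.
The proof therefore applies unchanged to nearest neighbours in any norm on $\R^d$.
\end{remark}

\subsection{Comparison with earlier proofs}

Table \ref{Tab.Comparison} sets the present argument against Lemmas 2--5 of \cite{fuchs2024} and the results of \cite{ac2021} on which they rest.
Both proofs use Lusin's theorem and the bound on the number of points that share a nearest neighbour.
The saving comes from the order of the steps.
Ranks are removed first and along the sample path, so they never enter an expectation or a tail bound.
The fluctuation is bounded with the predictors held fixed, so two nearest neighbour graphs are never compared and ties need no separate treatment.
The last step is a deterministic count, so nothing has to be known about the distribution of $\XXX_{N(1)}$.

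\begin{table}[h!]
\caption{What each proof uses for the three parts of the problem.}
\label{Tab.Comparison}
\centering
\begin{tabular}{p{0.19\textwidth}p{0.45\textwidth}p{0.26\textwidth}}
\toprule
Task & Proof in \cite{fuchs2024} & Present proof \\
\midrule
Removing the ranks
& Two auxiliary estimators, empirical quantiles, the Glivenko--Cantelli theorem, exchangeability
& Two nested sets of nearly equal size \\[1ex]
Bounding the fluctuation
& McDiarmid's inequality, after perturbing a response, a predictor and a tie-breaking variable
& A fourth moment on a fixed graph \\[1ex]
Passing from $\XXX_{N(k)}$ to $\XXX_k$
& \cite[Lemma 11.7]{ac2021}, which needs $\XXX_{N(1)}\to\XXX_1$, a Stone-type bound on the law of $\XXX_{N(1)}$, and Lusin's theorem
& Lusin's theorem and the pigeonhole principle \\
\bottomrule
\end{tabular}
\end{table}

The argument in \cite[Section 4]{majumdar2026} relies on the neighbour map being a permutation and on the summands being Lipschitz in the normalized rank increments.
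Neither holds for $D_n$.
It also uses McDiarmid's inequality, the Glivenko--Cantelli theorem and a lemma on maximal spacings, none of which is needed here.

\subsection{Applications}

For a bounded measurable function $C$ on $\I^2$, define Spearman's footrule, Spearman's rho and Gini's gamma by
$$
  \phi(C):=6\int_0^1 C(t,t)\,\mathrm{d}t-2,\qquad
  \varrho_S(C):=12\int_0^1\!\!\int_0^1 C(s,t)\,\mathrm{d}s\,\mathrm{d}t-3,\qquad
  \gamma(C):=4\int_0^1 \big(C(t,t)+C(t,1-t)\big)\,\mathrm{d}t-2.
$$
Their values at $\psi(A)$ are the coefficients $T$, $R^2$ and $Q$ studied in \cite[Section 3]{fuchs2024}.
The three functionals are Lipschitz for the supremum norm, with constants $6$, $12$ and $8$, so Theorem \ref{Thm.Main} recovers the consistency of their plug-in estimators.

\begin{corollary}
Under the assumptions of Theorem \ref{Thm.Main}, almost surely
$\phi(D_n)\to\phi(\psi(A))$, $\varrho_S(D_n)\to\varrho_S(\psi(A))$ and $\gamma(D_n)\to\gamma(\psi(A))$.
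\end{corollary}

\appendix

\section{Proofs}

Put $r_k:=\|\XXX_k-\XXX_{N(k)}\|>0$. By the definition of $N$,
\begin{equation}\label{Eq.Sep}
  \|\XXX_k-\XXX_l\|\geq r_k \qquad\text{for all distinct } k,l\leq n.
\end{equation}
For $\delta>0$, a compact set $L\subseteq\R^d$ can be covered by a finite number $p(L,\delta)$ of sets of diameter less than $\delta$.
It therefore contains at most $p(L,\delta)$ points at mutual distances at least $\delta$.
Let $c:=p(\{\xxx:\|\xxx\|=1\},1)$, a constant that depends only on $d$.

\begin{lemma}\label{Lemma.Degree}
Every $J\subseteq\{1,\dots,n\}$ satisfies $|N^{-1}(J)|\leq c\,|J|$.
\end{lemma}
\noindent
{\bf Proof.}
It suffices to treat $J=\{j\}$.
For each $k$ with $N(k)=j$ write $\XXX_k=\XXX_j+r_k\www_k$, where $\|\www_k\|=1$.
If $k\neq l$ are two such indices and $r_k\geq r_l$, then \eqref{Eq.Sep} gives
$$
  r_k\leq\|r_k\www_k-r_l\www_l\|\leq (r_k-r_l)+r_l\,\|\www_k-\www_l\|.
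$$
Thus $\|\www_k-\www_l\|\geq1$, and there are at most $c$ such indices.
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{Thm.Main}.}
For $v\in\I$ put
$$
  \hat J_v:=\{k\leq n: R_k\leq(n+1)v\},\qquad J_v:=\{k\leq n: V_k\leq v\}.
$$
Fix $(s,t)\in\I^2$ and write $g:=g_t$. Then
$$
  nD_n(s,t)=|\hat J_s\cap N^{-1}(\hat J_t)|=\sum_{k\in J_s}g(\XXX_k)+S_{n,1}+S_{n,2}+S_{n,3},
$$
where
\begin{align*}
  S_{n,1}&:=|\hat J_s\cap N^{-1}(\hat J_t)|-|J_s\cap N^{-1}(J_t)|,\\
  S_{n,2}&:=\sum_{k\in J_s}\big(\mathds{1}_{\{V_{N(k)}\leq t\}}-g(\XXX_{N(k)})\big),\\
  S_{n,3}&:=\sum_{k\in J_s}\big(g(\XXX_{N(k)})-g(\XXX_k)\big).
\end{align*}
By \eqref{Eq.psi} and the strong law, $n^{-1}\sum_{k\in J_s}g(\XXX_k)\to\psi(A)(s,t)$ almost surely.
We show that each of the three error terms is almost surely $o(n)$.

\medskip\noindent
\emph{1. Ranks.}
When the indices are ordered by increasing $Y_k$, both $\hat J_v$ and $J_v$ are initial segments, so one contains the other.
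We have $|\hat J_v|=\min\{n,\lfloor(n+1)v\rfloor\}$ and, by the strong law, $|J_v|=nv+o(n)$.
Hence $|\hat J_v\triangle J_v|=o(n)$, and by Lemma \ref{Lemma.Degree}, almost surely,
$$
  |S_{n,1}|\leq|\hat J_s\triangle J_s|+c\,|\hat J_t\triangle J_t|=o(n).
$$

\medskip\noindent
\emph{2. Responses.}
Write $S_{n,2}=\sum_{k=1}^n\xi_k$ with $\xi_k:=\mathds{1}_{\{V_k\leq s\}}\big(\mathds{1}_{\{V_{N(k)}\leq t\}}-g(\XXX_{N(k)})\big)\in[-1,1]$.
Given $\XXX_1,\dots,\XXX_n,\Theta_n$, the map $N$ is fixed, $V_1,\dots,V_n$ are independent, and $\{V_j\leq t\}$ has probability $g(\XXX_j)$.
So $\xi_k$ depends only on $V_k$ and $V_{N(k)}$, and it has conditional mean zero because $N(k)\neq k$.

Call $k$ and $l$ \emph{linked} if $\{k,N(k)\}$ meets $\{l,N(l)\}$.
By Lemma \ref{Lemma.Degree}, an index is linked to at most $m:=2(c+1)$ indices, itself included.
By independence, a product $\xi_i\xi_j\xi_k\xi_l$ has conditional mean zero unless each of its four indices is linked to one of the other three.
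In that case $i$ is linked to one of $j,k,l$, say to $j$ (at most $nm$ pairs $(i,j)$).
Then either $k$ is linked to $l$ (at most $nm$ pairs $(k,l)$), or each of $k,l$ is linked to $i$ or $j$ (at most $4m^2$ pairs).
Expanding the fourth power therefore gives
$$
  E(S_{n,2}^4)\leq 3nm\,(nm+4m^2)=O(n^2).
$$
The series $\sum_n (S_{n,2}/n)^4$ thus has finite expectation, so its terms tend to $0$ almost surely.

\medskip\noindent
\emph{3. Predictors.}
Let $\varepsilon>0$.
By Lusin's theorem there is a compact set $L$ with $P(\XXX\notin L)\leq\varepsilon$ such that the restriction of $g$ to $L$ is continuous, hence uniformly continuous.
Choose $\delta>0$ such that $|g(\xxx)-g(\xxx')|\leq\varepsilon$ for all $\xxx,\xxx'\in L$ with $\|\xxx-\xxx'\|<\delta$, and put $B:=\{j\leq n:\XXX_j\notin L\}$.
The quantity $|g(\XXX_{N(k)})-g(\XXX_k)|$ is always at most $1$, and it is at most $\varepsilon$ unless
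$$
  k\in B\cup N^{-1}(B), \qquad\text{or}\qquad \XXX_k\in L \ \text{ and } \ r_k\geq\delta.
$$
By Lemma \ref{Lemma.Degree} there are at most $(1+c)|B|$ indices of the first kind, and by \eqref{Eq.Sep} there are at most $p(L,\delta)$ of the second.
Hence
$$
  |S_{n,3}|\leq\varepsilon n+(1+c)\,|B|+p(L,\delta).
$$
The strong law gives $|B|/n\to P(\XXX\notin L)\leq\varepsilon$, so $\limsup_n|S_{n,3}|/n\leq(c+2)\,\varepsilon$ almost surely.
Letting $\varepsilon\to0$ along a sequence proves the first assertion.

\medskip
For the second assertion, note that $D_n$ and $\psi(A)$ are nondecreasing in each argument, and that the copula $\psi(A)$ is $1$-Lipschitz in each argument.
For every integer $q\geq1$, the supremum of $|D_n-\psi(A)|$ over $\I^2$ therefore exceeds its maximum over the grid $\{0,1/q,\dots,1\}^2$ by at most $2/q$.
Almost surely this maximum tends to $0$ for every $q$, which gives uniform convergence.
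\qed

\end{document}
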